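\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\bk}{\mathbf k}
\newcommand{\sA}{\mathscr A}
\newcommand{\cE}{\mathcal E}
\newcommand{\K}{\mathrm K}
\newcommand{\NK}{\mathrm{NK}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\LK}{L_{K(1)}}
\newcommand{\ev}{\pi_{\rm ev}}
\newcommand{\od}{\pi_{\rm odd}}
\newcommand{\nil}{{\rm nil}}
\newcommand{\gen}{{\rm gen}}
\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Aut}{Aut}
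\DeclareMathOperator{\Perf}{Perf}

\begin{document}

\title{The growth of the Nil $\K$-groups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate at which the exponent of the Nil group $\NK_n(\Z[G])$ of a finite group $G$ grows with $n$. If the Sylow $p$-subgroups of $G$ have exponent $p^m$, then the $p$-adic valuation of this exponent is
$\frac n2\sum_{l=1}^{m-1}(1-p^{-l})+O(\log n)$.
The formula holds at every prime, including $2$, and also for the Farrell Nil groups of all automorphisms of $G$. It gives the corresponding rate for the $\K$-groups of every infinite virtually cyclic group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
The $\K$-groups of the integral group ring of a virtually cyclic group consist of a finitely generated part and a Nil part. Chinburg, Pappas and Taylor \cite{CPT} recently proved that the Nil part has finite exponent in each degree. In this paper we find how fast that exponent grows with the degree. We prove an upper bound and a lower bound, and they agree up to a factor polynomial in the degree.

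\subsection{}
For a finite group $G$ with an automorphism $\alpha$, let $\Z[G]_\alpha[t]$ be the skew polynomial ring, and put
\[
\NK_n(\Z[G],\alpha)=\ker\big(\K_n(\Z[G]_\alpha[t])\to \K_n(\Z[G])\big).
\]
This is the Farrell Nil group; for $\alpha=1$ it is the Bass Nil group $\NK_n(\Z[G])$. Weibel \cite{We} showed that the latter vanishes once $|G|$ is inverted. Finiteness of the exponent in degree $0$ is due to Connolly--Prassidis \cite{CP}, with a better bound by Hambleton--L\"uck \cite{HL}. By \cite{CPT}, every $\NK_n(\Z[G],\alpha)$ is killed by a power of $|G|$. By Lafont--Prassidis--Wang \cite[Theorem C]{LPW}, it is therefore a direct sum of infinitely many copies of one finite group.

For $G$ cyclic of order $p^m$ and $\alpha=1$, the annihilator found in \cite{CPT} is $p^{(n+3)m+4+a(p,n)}$. Here $a(p,n)=0$ if $p\geq 3+n/2$, and $a(p,n)$ is not estimated otherwise. So for a fixed group the bound is explicit in finitely many degrees only. For $\alpha\neq1$ no bound is given there, and finding one is posed as a problem.

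\subsection{}
For a prime $p$ and $m\geq1$ put
\[
\tau=\sum_{l=1}^{m-1}p^{-l},\qquad \sigma=\sigma(p,m)=m-1-\tau=\sum_{l=1}^{m-1}(1-p^{-l}).
\]
We write $\exp A$ for the exponent of an abelian group $A$, and $v_p$ for the valuation with $v_p(p)=1$.

\begin{theorem}\label{main}
Let $G$ be a finite group, let $p$ be a prime dividing $|G|$, and let $p^m$ be the exponent of a Sylow $p$-subgroup. There is a constant $c$, depending only on $G$, such that
\[
\Big|\,v_p\big(\exp \NK_n(\Z[G],\alpha)\big)-\tfrac12\,\sigma(p,m)\,n\,\Big|\leq c\log n
\]
for all $n\geq2$ and all automorphisms $\alpha$ of $G$.
\end{theorem}

For the cyclic groups of order $4$, $8$ and $9$, for instance, the exponents are $2^{n/4}$, $2^{5n/8}$ and $3^{n/3}$, up to factors polynomial in $n$.

\begin{corollary}\label{vc}
Let $\Gamma$ be an infinite virtually cyclic group with maximal finite normal subgroup $G$. Let $e_n$ be the least positive integer for which $e_n\K_n(\Z[\Gamma])$ is finitely generated. Then
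\[
\lim_{n\to\infty}e_n^{1/n}=\prod_{p\mid |G|}p^{\sigma(p,m_p)/2},
\]
where $p^{m_p}$ is the exponent of a Sylow $p$-subgroup of $G$.
\end{corollary}

We do not determine the logarithmic term or make $c$ explicit, so Theorem \ref{main} does not replace the bounds of \cite{CPT} in low degrees. Unlike \cite{CPT}, we treat only the coefficient ring $\Z$.

\subsection{}
Here is an outline of the proof. Induction reduces us to a cyclic group $C$ of order $p^m$. In high degrees the Nil group measures the difference between the topological cyclic homology of $\Z[C][t]$ and that of a maximal order. The former is filtered by the orders of the elements of $C$, and three kinds of terms appear in degrees near $2i$.

The generators of $C$ contribute a lattice. Projection from $C$ to its quotient of order $p$ multiplies this lattice by $p^{(m-1)i}$, which accounts for the term $m-1$ in $\sigma$. The identity element, together with the maximal order, contributes a Tate spectrum. Its homotopy groups are rescaled by the $i$-th power of $(\zeta_p-1)/(\zeta_{p^m}-1)$, a number of valuation $\tau$. The remaining elements contribute torsion whose exponent can also be exponential in $i$. The main work is to show that this torsion occurs only in eigenspaces for $\Aut(C)$ where there is room for it.

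\subsection{}
Several ingredients come from earlier work. The reduction to cyclic groups follows the plan of \cite{HL} and \cite{CPT}. For the filtration by orders see Hesselholt--Nikolaus \cite[\S1.4]{HN}. The description of the Rim square in Lemma \ref{rim} is due to Krause and Nikolaus, and is recorded by Land--Tamme \cite{LT}; we reprove it in order to keep track of a circle action. Its use for groups of order $p$ rests on the method of Bay\i nd\i r--Moulinos \cite{BM}. Lemma \ref{descent} is a relative, valid at all primes, of the description of $\THH(\Z)$ by Devalapurkar--Raksit \cite{DR}. The argument of \S\ref{ss:inv} is modelled on the method of Tate and Sen in $p$-adic Hodge theory.

In \S\ref{s:prelim} we fix notation and state the result for cyclic $p$-groups, and in \S\ref{s:red} we deduce Theorem \ref{main} from it. In \S\ref{s:filt} we isolate three propositions, which are proved in \S\S\ref{s:orbits}--\ref{s:tate} and combined in \S\ref{s:final}.

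\section{Preliminaries and statement of results}\label{s:prelim}

\subsection{Slopes}
Fix $p$. A sequence $A=(A_i)$ of $\Z_{(p)}$-modules has \emph{slope at most $a$} if $v_p(\exp A_i)\leq ai+O(\log i)$ as $i\to\infty$. It is \emph{negligible} if it has slope at most $0$. Bounds on slopes add in extensions. In particular the negligible sequences form a Serre class; let $\sA$ be the quotient abelian category. Multiplication by $p$ is invertible in $\sA$, so taking invariants under a finite group is exact there.

For $a\geq0$ let $[a]$ be multiplication by $p^{\lfloor ai\rfloor}$ on $A_i$. In $\sA$ we have $[a][b]=[a+b]$ up to an automorphism, and $A$ has slope at most $a$ if and only if $[a]A=0$. We call $A$ \emph{torsion-free} if every $[a]$ is injective on it.

For a spectrum $X$ put $\ev X=(\pi_{2i}X)_i$ and $\od X=(\pi_{2i+1}X)_i$. We regard both as objects of $\sA$ and suppress shifts of the index $i$.

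Let $C$ be cyclic of order $p^m$, $m\geq1$, and let $C'\subset C$ have index $p$. For $1\leq j\leq m$ let $U_j\subset\Aut(C)$ consist of the automorphisms congruent to $1$ modulo $p^j$. An object $A$ of $\sA$ with an action of $\Aut(C)$ splits canonically as
\[
A=A^{(1)}\oplus\dots\oplus A^{(m)},\qquad A^{(1)}\oplus\dots\oplus A^{(j)}=A^{U_j}.
\]

\subsection{Trace methods}
All spectra, direct sums included, are $p$-completed. Put $O_l=\Z[\zeta_{p^l}]$ and $\varpi_l=\zeta_{p^l}-1$; in homotopy groups $O_l$ stands for its $p$-completion. The maximal order of $\Q[C]$ is $M_C=\prod_{l=0}^mO_l$. Let $\T$ be the circle group and $\lambda$ its standard representation.

We use two facts about $\TC$ of connective cyclotomic spectra. It commutes with colimits \cite{CMM}, and $\TC(X)=\Sigma X_{h\T}$ if the Frobenius of $X$ is null \cite{NS}.

Let $Y^{\nil}=\bigoplus_{w\geq1}(\T/C_w)_+$ be the part of $\THH(\bS[t])$ of positive weight. Let $Y^0$ be its colimit along $t\mapsto t^p$, and define $Y^1$ by the cofiber sequence of cyclotomic spectra
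\begin{equation}\label{resolution}
Y^{\nil}\to Y^0\to Y^1 .
\end{equation}
The last two are graded by the positive elements $w$ of $\Z[1/p]$, and Frobenius multiplies weights by $p$. We have $Y^0_w=S^0$ for all $w$. We have $Y^1_w=S^{\lambda^w}$ if $w\in\Z$, and $Y^1_w=S^0$ otherwise.

For any of these three spectra $Y$ put
\[
T(A)=\TC(\THH(A)\otimes Y),\qquad N(C)=\fib\big(T(\Z[C])\to T(M_C)\big).
\]

\begin{proposition}\label{basic}
The spectrum $N(C)$ is $K(1)$-acyclic. For all large $n$:
\begin{itemize}
\item[(a)] $\pi_nT(\F_p)=0$;
\item[(b)] $\pi_nT(O_l)\to\pi_n\LK T(O_l)$ is an isomorphism for $l\leq m$;
\item[(c)] if $Y=Y^\nil$, the trace induces an isomorphism $\NK_n(\Z[C])\cong\pi_nN(C)$.
\end{itemize}
\end{proposition}

\begin{proof}
The acyclicity, (a) and (b) can be checked modulo $p$, and pass to filtered colimits and cofibers. So let $Y=Y^\nil$. Part (a) holds because $\TC$ of a smooth $\F_p$-algebra vanishes in degrees above its dimension \cite{GH1}.

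By \cite[Theorems 1.1 and 1.2]{CM}, the map $\K\to L_1\K\times_{L_1\TC}\TC$ is a $p$-local isomorphism in high degrees for $O_l$ and for $O_l[t]$. Since $\NK(O_l)=0$, this gives (b).

The fiber of the trace is invariant under nilpotent extensions \cite{Mc} and satisfies excision \cite{GH2}. Apply this to the Milnor squares
\[
\Z[C_{p^l}]=\Z[C_{p^{l-1}}]\times_{\F_p[C_{p^{l-1}}]}O_l .
\]
By (a) and the regularity of $M_C$ and $\F_p$, the fiber of $\NK(\Z[C])\to N(C)$ is bounded above. This gives (c), since $\NK_n(\Z[C])$ is killed by a power of $p$. Finally, $\LK\K(A)=\LK\K(A[1/p])$ for every ring $A$ \cite{BCM}. So $\NK(\Z[C])$, and with it $N(C)$, is $K(1)$-acyclic.
\end{proof}

\subsection{The result for cyclic $p$-groups}
Put $\Phi N=\cof(N(C')\to N(C))$.

\begin{theorem}\label{cyclic}
Let $Y=Y^\nil$, and let $A$ be $\ev\Phi N$ or $\od\Phi N$.
\begin{itemize}
\item[(a)] $A$ has slope at most $\sigma(p,m)$.
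\item[(b)] $A^{(1)}$ is isomorphic in $\sA$ to the sequence with $i$-th term
\[
\bigoplus_{g}\ \bigoplus_{w\geq1}\ \Z_p/(w,\,p^{\lfloor\sigma i\rfloor}).
\]
Here $g$ runs over the generators of the quotient $C_p$ of $C$, and $\Aut(C)$ permutes them.
\end{itemize}
\end{theorem}

\section{Reduction to cyclic $p$-groups}\label{s:red}

In this section we deduce Theorem \ref{main} from Theorem \ref{cyclic}. All abelian groups are localized at $p$. By \cite{CPT} each exponent is finite, so we may take $n$ large. Let $d$ be the order of $\alpha$, and put $\Gamma=G\rtimes_\alpha\Z$ and $F=G\rtimes_\alpha\Z/d$.

Induction from $C'$ to $C$ followed by restriction is multiplication by $p$. So in $\sA$ we have an $\Aut(C)$-equivariant splitting
\begin{equation}\label{split}
\NK_*(\Z[C])\cong\NK_*(\Z[C'])\oplus\pi_*\Phi N .
\end{equation}

\subsection{The upper bound}
The number $\sigma(p,m)$ increases with $m$. So \eqref{split} and Theorem \ref{cyclic}(a) give the upper bound for cyclic $p$-groups, by induction on $m$. For any finite group $D$, the group $\NK_n(\Z[D])$ is generated by homomorphic images of the Bass Nil groups of its $p$-subgroups \cite[Theorem A]{HL}. Hence there is an integer $b=\sigma n/2+O(\log n)$ such that $p^b$ kills $\NK_n(\Z[D])$ for all cyclic $D\subset G$.

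The Swan ring $\mathrm G_0(\Z[F])$ acts on $\K_n(\Z[\Gamma])$, and in it $|F|^2$ is a sum of classes induced from cyclic subgroups $D\subset F$ \cite{Sw}. By Frobenius reciprocity, $|F|^2\K_n(\Z[\Gamma])$ lies in the sum of the images of the groups $\K_n(\Z[\Gamma_D])$, where $\Gamma_D\subset\Gamma$ is the preimage of $D$.

Each $\Gamma_D$ is a central extension of a cyclic group, hence abelian, and so $\Gamma_D\cong(D\cap G)\times\Z$. The $\K$-groups of the integral group ring of a finite group are finitely generated \cite{Ku}. So the Bass--Heller--Swan formula shows that $p^b\K_n(\Z[\Gamma_D])$ is a finitely generated $\Z_{(p)}$-module.

Now $\NK_n(\Z[G],\alpha)$ is a subgroup of $\K_n(\Z[\Gamma])$ \cite{Gr}. Thus $p^b|F|^2\NK_n(\Z[G],\alpha)$ is finitely generated. It is also a direct sum of infinitely many copies of one group, so it is zero.

\subsection{The lower bound}
Choose a cyclic subgroup $C\subset G$ of order $p^m$. The ring $\Z[G]_\alpha[t]$ is finite and free over $\Z[C][t^d]$, and as a bimodule it is isomorphic to $\Z[F][t^d]$. Consider induction followed by restriction and projection,
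\[
\NK_n(\Z[C])\to\NK_n(\Z[G],\alpha)\to\K_n(\Z[C][t^d])\to\NK_n(\Z[C])\to\pi_n\Phi N .
\]
The composite is a sum over the double cosets of $C$ in $F$. A double coset outside the normalizer $N_F(C)$ contributes a map induced from $C'$, and this vanishes in $\pi_n\Phi N$. So on $\Aut(C)$-invariants the composite is $[N_F(C):C]$ times the projection. By \eqref{split} and Theorem \ref{cyclic}(b), its image contains an element of order $p^{\sigma n/2-O(\log n)}$. This proves Theorem \ref{main}. \qed

\section{The filtration by orders}\label{s:filt}

Until \S\ref{ss:end}, $Y$ is $Y^0$ or $Y^1$.

\subsection{The basic square}
For $g\in C$ let $\T_g=(\mathbb R\times C)/\Z(1,-g)$, with its projection $q\colon\T_g\to\T$. If $g\in C'$, let $\T'_g\subset\T_g$ be the analogous group for $C'$. For a spectrum $X$ with $\T$-action put
\[
\Psi_{g,w}(X)=\Sigma\cof\big((X\otimes Y_w)_{h\T'_g}\to(X\otimes Y_w)_{h\T_g}\big),
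\]
where the first term is omitted if $g$ generates $C$.

We have $\THH(\Z[C])=\THH(\Z)\otimes LBC_+$. The components of the free loop space $LBC$ are indexed by $g\in C$, and the component of $g$ has homotopy $\T$-orbits $B\T_g$. Frobenius sends this component to that of $g^p$. So the filtration by the order of $g$ is cyclotomic, and Frobenius is null on all its graded pieces but the first.

Put $E=T(\Z)$. It follows that $\cof(T(\Z[C'])\to T(\Z[C]))$ has a filtration whose bottom term is $E\otimes(BC/BC')$, and whose other graded pieces are
\[
Z_e=\bigoplus_{g\text{ of order }p^e}\ \bigoplus_w\ \Psi_{g,w}(\THH(\Z)),\qquad 1\leq e\leq m .
\]
Let $Q$ be the quotient by the bottom term. The top piece $Z_m$ is also the cofiber of the assembly map $T(\Z[C'])_{hC/C'}\to T(\Z[C])$. Put
\begin{align*}
P&=\cof\big(E\otimes(BC/BC')\to\cof(T(M_{C'})\to T(M_C))\big),\\
P'&=\cof\big(T(M_{C'})_{hC/C'}\to T(M_C)\big).
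\end{align*}
We obtain an $\Aut(C)$-equivariant square, natural in $Y$:
\begin{equation}\label{square}
\begin{CD}
Q@>>>P\\
@VVV@VV{\iota}V\\
Z_m@>>>P'.
\end{CD}
\end{equation}
The fiber of the top map is $\Phi N$. The fiber $Z^\circ$ of the left map has a filtration with graded pieces $Z_1,\dots,Z_{m-1}$.

\subsection{The strategy}
If $g$ generates $C$, then $\T_g$ is a circle. Let $H(C)$ be the sequence whose $i$-th term is the completed sum, over the generators $g$ and all $w$, of the groups $H_{2i}((Y_w)_{h\T_g};\Z_p)\cong\Z_p$. Theorem \ref{cyclic} will follow from three propositions.

\begin{proposition}\label{A}
\begin{itemize}
\item[(a)] $\ev Z_m=0$, and $\THH(\Z)\to\Z$ induces $\od Z_m\cong H(C)$.
\item[(b)] Let $1\leq e<m$. Then $\ev Z_e$ and $\od Z_e$ have slope at most $p^{e-m}$, and their $U_e$-invariants vanish.
\item[(c)] If $m\geq2$, then $\od Z_{m-1}=0$.
\end{itemize}
\end{proposition}

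\begin{proposition}\label{B}
We have $\ev P'=0$. The map $H(C)\to\od P'$ is injective, and the part $(-)^{(j)}$ of its cokernel has slope at most $m-j$.
\end{proposition}

\begin{proposition}\label{C}
The object $\od P'$ is torsion-free. In each parity there is an $\Aut(C)$-equivariant isomorphism $\rho\colon\pi_*P'\to\pi_*P$ in $\sA$ with $\iota\rho=[\tau]$.
\end{proposition}

\section{Homotopy orbits of $\THH(\Z)$}\label{s:orbits}

Here we prove Proposition \ref{A}.

\subsection{An even approximation}
Let $S_r=\bS[B\mu_{p^r}]$ for $r\leq\infty$, with trivial $\T$-action. Constant loops give equivariant $E_\infty$-maps $S_r\to\THH(O_r)$. For $r=1,2$ put
\[
D_r=\THH(O_r)\otimes_{S_r}S_\infty .
\]
The Galois group $\Z_p^\times$ acts on $D_r$. The maps $\THH(\Z)\to D_1\to D_2$ are equivariant for it, with the trivial action on $\THH(\Z)$.

The $p$-adic fiber sequence $B\Z\to B\mu_{p^r}\to B\mu_{p^\infty}$ identifies $D_r$ with $\THH(O_r/\bS[q_r^{\pm1}])$, where $q_r\mapsto\zeta_{p^r}$. Put $q_1=q_2^p$ and $q=q_1^p$. Adjoining all $p$-power roots of $q_r$ gives $\THH(O_\infty)$. So, by the base change argument of \cite[\S11]{BMS},
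\[
\pi_*D_r=O_r[u],\qquad \pi_*D_r^{h\T}=\Z_p[[q_r-1]][u,c]/(uc-\xi),\qquad \xi=\frac{q-1}{q_1-1},
\]
with $|u|=2$ and $|c|=-2$. Moreover $D_2$ is equivariantly free over $D_1$ on $1,q_2,\dots,q_2^{p-1}$.

Let $\beta\in\pi_2S_\infty$ be the Bott class, and let $\mathcal L\in S_\infty^0(B\mu_{p^\infty})$ be the tautological unit. The map $S_\infty\to\THH(O_{\mathbb C_p})^{h\T}$ factors through $\K(O_{\mathbb C_p})$, whose homotopy ring is $\Z_p[\beta]$ \cite{Su,Ni}. There $\mathcal L-1$ is $\beta$ times a complex orientation. By faithful flatness this already holds over $D_r^{h\T}$.

So, for a compact group acting through $\T$, each character $\chi$ defines a unit $\chi=1+\beta c_\chi$ in the homotopy fixed points. It is multiplicative in $\chi$, and $c_\chi$ is an Euler class. The circle rotates the component $p^r$ of $LB\Z$ with speed $p^r$, so the unit attached to $\lambda$ is $q_r^{p^r}=q$, for the right choice of sign. We may therefore take $c=c_q$ and
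\[
\beta=(q_1-1)u ,
\]
as in \cite{He}. An element $\gamma\in\Z_p^\times$ acts by $q_r\mapsto q_r^\gamma$, $\chi\mapsto\chi^\gamma$ and $\beta\mapsto\gamma\beta$.

Put $\gamma_0=1+p^2$. It acts on $D_2$ by a map of $\THH(O_2)$-algebras.

\begin{lemma}\label{descent}
There is a $\T$-equivariant equivalence $\cof(\THH(O_2)\to D_2)\simeq\Sigma^2D_2$ under which the map from this cofiber to $D_2$ induced by $\gamma_0-1$ is $\beta$. In particular there is a fiber sequence
\[
\THH(O_2)\to D_2\xrightarrow{\ \nabla\ }\Sigma^2D_2,\qquad \beta\nabla=\gamma_0-1 .
\]
\end{lemma}

\begin{proof}
Write $\bar D$ for the cofiber. We have
\[
D_2\otimes_{\THH(O_2)}D_2=D_2[B(\mu_{p^\infty}/\mu_{p^2})],
\]
and $\gamma_0-1=p^2$ identifies $\mu_{p^\infty}/\mu_{p^2}$ with $\mu_{p^\infty}$. The two $D_2$-linear maps to $D_2$ given by $1$ and by $\gamma_0$ on the second factor are then the classes $1$ and $\mathcal L$. Their difference is divisible by $\beta$. So the map $\bar D\to D_2$ induced by $\gamma_0-1$ is $\beta\nabla'$, for an equivariant $\THH(O_2)$-linear map $\nabla'\colon\bar D\to\Sigma^2D_2$.

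We check on homotopy groups that $\nabla'$ is an equivalence. Forgetting the circle action, $\THH(O_2)$ is a module over $\mathrm{HH}(\Z[q_2^{\pm1}])$. The Postnikov filtration of the latter shows that $\pi_*\bar D\cong\pi_{*-2}D_2$ as $O_2$-modules. So for $k\geq1$ the group $\pi_{2k}\bar D$ is free of rank one.

By \cite{LM}, the quotient $\pi_{2k}\bar D/\pi_{2k}D_2=\THH_{2k-1}(O_2)$ is $O_2/k\mathfrak d$, where $\mathfrak d=(p^2/\varpi_1)$ is the different. On the other hand $\nabla'(u^k)=\varpi_1^{-1}(\gamma_0^k-1)u^{k-1}$, and this coefficient also generates $k\mathfrak d$.
\end{proof}

\subsection{The orbits of $D_1$}
Fix $g$ of order $p^e$, $e\geq1$, and a weight $w$. Put $l=m-e$ and $\Psi=\Psi_{g,w}$. All bounds below are independent of $w$, so they pass to the completed sums $Z_e$.

Choose a character $z$ of $\T_g$, faithful on $C$, such that $R=qz^{-p^e}$ has order $p^l$. Then $(z,R)$ identifies $\T_g$ with $\T\times\mu_{p^l}$. Put
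\[
O=O_{l+1},\quad \zeta=\zeta_{p^{l+1}},\quad \varpi=\zeta-1,\quad y=(\zeta^p-1)/\varpi,\quad J=(x,y)\subset O[[x]].
\]
Thus $y=0$ if $l=0$, and $v_p(y)=p^{-l}$ otherwise.

If $l\geq1$, let $S_*$ be the homotopy of the cofiber of the transfer $D_1^{h\T'_g}\to D_1^{h\T_g}$. It is the quotient of $(\pi_*D_1^{h\T})[[c_z]]$ by $\sum_{a=0}^{p-1}R^{ap^{l-1}}$. If $l=0$, let $S_*=\pi_*D_1^{h\T_g}$, which is the quotient by $c_R$.

\begin{lemma}\label{rees}
The formulas $z=1+\varpi x$, $R=\zeta^p$ and $q_1=\zeta z^{p^{e-1}}$ identify $S_*$ with the graded ring $\bigoplus_{k\in\Z}J^{\max(-k,0)}(\beta/\varpi)^k$.
\end{lemma}

\begin{proof}
The element $q_1-1$ is $\varpi$ times a unit of $O[[x]]$. So the formulas define a ring map, with $u\mapsto\beta/(q_1-1)$ and $c_\chi\mapsto(\chi-1)/\beta$. Both rings are complete in each degree for the powers of $(c_z,c_R)$. If $l\geq1$, the map of associated graded rings is
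\[
(O_1/p)[u,c_z,c_R]\to(O/y)[u,c_z,c_R].
\]
It is an isomorphism, since $q_1\mapsto\zeta$ identifies $O_1/p$ with $O/\varpi^{p-1}=O/y$. If $l=0$, both graded rings are $O_1[u,c_z]$.
\end{proof}

Put $\omega=\varpi_1^{-1}\log(z^{p^l})$. The series $\varpi_1^{-1}\log(1+\varpi_1X)$ and $\varpi_1^{-1}(\exp(\varpi_1X)-1)$ are integral. Hence $z^{p^l}=\exp(\varpi_1\omega)$ in $O[[\omega]]\subset O[[x]]$, and
\begin{equation}\label{omega}
\omega=\text{unit}\cdot\prod_{\eta\in\mu_{p^l}}\big(x-(\eta-1)/\varpi\big),\qquad (\eta-1)/\varpi\in yO .
\end{equation}

\begin{lemma}\label{module}
The homotopy of $\Psi(D_1)$ lies in even degrees if $l\geq1$, and in odd degrees if $l=0$. Let $M_i$ be the group in degree $2i$, respectively $2i+1$. The kernel of $\beta$ on $M_i$ is killed by $p$, and is zero if $l=0$.

There are integers $i-1\leq k\leq k'\leq i$, with $k=k'$ if $l=0$, such that $M_i$ is the Matlis dual, respectively the $O$-linear dual, of
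\[
M_i^*=O[[x]]/J^k\quad(l\geq1),\qquad M_i^*=O[[x]]/x^{k+1}\quad(l=0).
\]
An $O$-linear automorphism $h$ of $S_*$ with $h(z)\in\mu_{p^l}z^\gamma$ and $h(\beta)=\gamma\beta$ acts on $M_i^*$ as $\gamma^{-k'}h$.
\end{lemma}

\begin{proof}
The product of the unit spheres in $\infty z$ and $\infty R$ is a model for $E\T_g$. So the norm identifies the suspended homotopy orbits with the local cohomology of the homotopy fixed points at $(c_z,c_R)$, compatibly with transfers.

First let $Y_w=S^0$. By Lemma \ref{rees}, $(c_z,c_R,u)$ is a regular sequence in $S_*$ if $l\geq1$, and $(c_z,u)$ is one if $l=0$. So there is a single local cohomology group, and $u$ is injective on it. This gives the assertions about parity and $\beta$.

The \v Cech complex shows that $M_i$ is the part of $H^2_J(O[[x]])(\beta/\varpi)^{i+1}$ killed by $J^i$, respectively the part of $H^1_{(x)}(O[[x]])(\beta/\varpi)^{i+1}$ killed by $x^{i+1}$. The residue pairs it with the forms $f\,d\log z$, and $h(d\log z)=\gamma\,d\log z$. This gives the lemma with $k=k'=i$.

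If $Y_w=S^{\lambda^w}$, we replace $S_*$ by the free module on the Thom class $\beta/(q^w-1)$, and then $k=i-1$. Now $q^w-1=R^wz^{p^ew}-1$. If $R^w\neq1$, this is $R^w-1$ times a unit, because $z^{p^ew}-1\in(R^w-1)xO[[x]]$. If $R^w=1$, which always holds for $l=0$, it is a unit times a nonzero constant multiple of $\omega$. So up to constants the module is generated by $\beta$ or by $\beta/\omega$. Since $h(\omega)=\gamma\omega$, we get $k'=i$ in the first case and $k'=i-1$ in the second.
\end{proof}

\begin{lemma}\label{inject}
The kernel of $\pi_n\Psi(\THH(\Z))\to\pi_n(\Psi(D_1)^{h\gamma_0})$ has exponent bounded independently of $n$. The image is fixed by $\Z_p^\times$. The target is the kernel of $\gamma_0-1$ on some $M_i$ if $n$ has the parity of Lemma \ref{module}, and is its cokernel otherwise.
\end{lemma}

\begin{proof}
Only the first assertion needs proof. The composite to $\Psi(D_2)^{h\gamma_0}$ factors through $\Psi(\THH(O_2))$. The map $\THH(\Z)\to\THH(O_2)$ followed by the transfer is multiplication by $p(p-1)$.

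The homotopy of $\Psi(D_2)$ is a sum of $p$ copies of that of $\Psi(D_1)$, so it lies in one parity. By Lemma \ref{descent}, the map from $\pi_n\Psi(\THH(O_2))$ to $\pi_n(\Psi(D_2)^{h\gamma_0})$ is either the inclusion $\ker\nabla\subset\ker\beta\nabla$ or the map $\beta\colon\operatorname{coker}\nabla\to\operatorname{coker}\beta\nabla$. Its kernel is a subquotient of $\ker\beta$, so is killed by $p$.
\end{proof}

\subsection{Proof of Proposition \ref{A}(a) and (c)}
We use repeatedly that $v_p(\gamma^a-1)=O(\log i)$ for $0<|a|\leq i$, if $\gamma$ is a fixed element of $1+p^2\Z_p$ other than $1$.

Let $l=0$. Then $\omega$ is a coordinate, and $\gamma_0$ is $O$-linear. It acts on the basis $\omega^j$, $0\leq j\leq k$, of $M_i^*$ by $\gamma_0^{j-k}$. So the torsion in the cokernel of $\gamma_0-1$ on $M_i$ is negligible. The even homotopy groups of $\Psi(\THH(\Z))$ are finite, so they are negligible by Lemma \ref{inject}.

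The map $\pi_{2i+1}\Psi(\THH(\Z))\to\pi_{2i+1}\Psi(\Z)$ is a rational isomorphism. Its kernel has bounded exponent, by Lemma \ref{inject}, because $M_i$ is torsion-free.

To bound its cokernel, consider the $O$-line in $M_i$ dual to $\omega^k$. It is fixed by $\gamma_0$, and it maps isomorphically to $M_i/uM_{i-1}=\pi_{2i+1}\Psi(O_1)$. Since $\beta$ is injective, the image of this line in $\pi_{2i+1}\Psi(D_2)$ is killed by $\nabla$. So it comes from $\THH(O_2)$. The transfer $\THH(O_2)\to\THH(\Z)$ is the trace on $\pi_0$. It therefore carries these classes to classes which generate a subgroup of bounded index in $\pi_{2i+1}\Psi(\Z)$. This proves (a).

Let $l=1$. Again $\gamma_0$ is $O$-linear. Put $x'=(z-1)/\varpi_1$, so that $x$ is $yx'$ up to a unit of $O$. There is a $\gamma_0$-equivariant injection
\[
O[[x]]/J^k\hookrightarrow O[[x']]/(y^k,x'^k).
\]
On the right, $\varpi_1^{-1}\log z$ is a coordinate. In it the action of Lemma \ref{module} is diagonal, with entries $\gamma_0^{j-k'}$ for $0\leq j<k\leq k'$. So the kernel of $\gamma_0-1$ on $M_i^*$ is negligible, and dually so is its cokernel on $M_i$. Lemma \ref{inject} gives (c). \qed

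\subsection{Proof of Proposition \ref{A}(b)}\label{ss:inv}
Let $l\geq1$. Since $y^i$ kills $M_i$, the bound on the slope follows from Lemma \ref{inject}.

The group $U_e$ fixes $g$ and acts on $\T_g$. On $S_*$ it fixes $q_1$ and $\beta$, and multiplies $z$ by powers of $R$. For $\gamma\equiv1\bmod p^e$, compose $\gamma$ with the element of $U_e$ that raises the characters of $C$ to the power $\gamma^{-1}$. The resulting automorphism $h_\gamma$ satisfies
\[
h_\gamma(z)=z\,q^{(\gamma-1)/p^e},\qquad h_\gamma(q_1)=q_1^\gamma,\qquad h_\gamma(\beta)=\gamma\beta .
\]
It fixes $\zeta=q_1z^{-p^{e-1}}$, so it is $O$-linear. It commutes with $\gamma_0$. By Lemma \ref{inject}, it suffices to show that the kernel and the cokernel of $\gamma_0-1$ on $M=(M_i)$ have no nonzero subobject in $\sA$ fixed by all $h_\gamma$.

The group $\mu_{p^l}$ acts $O$-linearly on $S_*$ and on $M$ by the rotations $z\mapsto\eta z$, fixing $\beta$. This group of rotations is normalized by $\Z_p^\times$ and by $U_e$. Hence the decomposition of $M$ in $\sA$ according to the order of a character of $\mu_{p^l}$ is stable under $\gamma_0$ and all $h_\gamma$. It is enough to find, for each summand, an integral combination of the $h_\gamma-1$ that acts invertibly on it in $\sA$. We may do this on the duals.

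The eigenspaces of the rotations in $O[[x]]$ are $z^bO[[\omega]]$, for $0\leq b<p^l$. By \eqref{omega}, the initial form of $\omega$ in $\operatorname{gr}_JO[[x]]=(O/y)[x,y]$ is a unit times a polynomial which is monic in $x$ of degree $p^l$. So $\sum a_j\omega^j$ lies in $J^k$ only if each term does. Thus, up to a kernel and a cokernel killed by $p^l$, the module $M_i^*$ is the sum of the modules
\[
M^*_{i,b}=\bigoplus_{0\leq jp^l<k}(O/y^{k-jp^l})\,z^b\omega^j .
\]

On $M^*_{i,0}$ the operator $h_\gamma$ is diagonal, with entries $\gamma^{j-k'}$, and $j<k'$. So $h_\gamma-1$ is invertible in $\sA$ for $\gamma=1+p^{e+1}$.

Now let $b=p^sb'$ with $s<l$ and $p\nmid b'$. Take $\gamma=1+p^{e+l-1-s}$, which depends only on the order of the character. Then
\[
h_\gamma(z^b)=z^bq^{b'p^{l-1}}=z^b\,\epsilon\,\exp(b'p^{e-1}\varpi_1\omega),
\]
where $\epsilon=R^{b'p^{l-1}}$ is a primitive $p$-th root of unity. So on $M^*_{i,b}$ the operator $h_\gamma-1$ is $\varpi_1$ times a triangular operator with diagonal entries $(\epsilon\gamma^{j-k'}-1)/\varpi_1$. These are units unless $p=2$ and $\gamma=3$.

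In that remaining case $e=1$ and $s=l-1$. We have $h_3(z^b)=-z^b\exp(b'\varpi_1\omega)$ and $h_5(z^b)=z^b\exp(2b'\varpi_1\omega)$, with $\varpi_1=-2$. So $2(h_3-1)+(h_5-1)$ is $4$ times a triangular operator with diagonal entries
\[
-\frac{3^a+1}2+\frac{5^a-1}4,\qquad a=j-k' .
\]
The first term is odd exactly when $a$ is even, and the second exactly when $a$ is odd. So these entries are units. \qed

\section{The Rim square}\label{s:rim}

Here we prove Proposition \ref{B}.

\subsection{The cofiber for a group of order $p$}
Let $\bk=\tau_{\geq0}\Z^{tC_p}$, with its residual circle action. By \cite[\S IV.4]{NS}, it is equivariantly equivalent to $\THH(\F_p)=\T\otimes\F_p$ as an $E_\infty$-ring.

Regard $\Z[C_p]$ and its quotients $\Z$ and $O_1$ as $\Z[x^{\pm1}]$-algebras, where $x$ maps to a generator of $C_p$. The central unit $x$ gives an action of $B\Z=\T$ on their module categories. So
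\[
W=\cof\big(\THH(\Z[C_p])\to\THH(\Z)\oplus\THH(O_1)\big)
\]
is a cyclotomic spectrum with a second circle action.

\begin{lemma}\label{rim}
There is an equivalence $W\simeq\THH(\bk)$, compatible with the second circle action, under which $\THH(\Z)\to W$ is induced by the unit of $\bk$. In particular $W\simeq\T^2\otimes\F_p$ as a $\T^2$-spectrum.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the stable $\infty$-category of bounded complexes of finitely generated permutation $\Z[C_p]$-modules up to homotopy. It is symmetric monoidal, and $x$ is a monoidal automorphism of the identity. The quotient of $\mathcal P$ by the ideal $\Perf(\Z[C_p])$ is generated by the unit $\Z$. A free resolution of $\Z$ shows that the endomorphisms of the unit in the quotient are the cofiber of the norm $\Z_{hC_p}\to\Z$. The natural equivariant map to $\Z^{tC_p}$ identifies this $E_\infty$-ring with $\bk$.

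The category $\mathcal P$ is generated by $\Z$ and the complex $I=[\Z[C_p]\to\Z]$. There are no maps from $I$ to any shift of $\Z$, and the endomorphism rings of $\Z$ and $I$ are $\Z$ and $O_1$. The $\Z[x^{\pm1}]$-linear functor $L\mapsto(L_{C_p},L/L^{C_p})$ sends $\Z$ to $(\Z,0)$ and $I$ to $(0,O_1)$. By additivity it gives $\THH(\mathcal P)\simeq\THH(\Z)\oplus\THH(O_1)$. On free modules it is base change. The lemma follows from the localization sequence.
\end{proof}

\subsection{Adjoining roots}
For a $\Z[x^{\pm1}]$-algebra $A$ put $A_r=A[x^{1/p^r}]$, $r\geq1$. Then
\[
\THH(A_r)=\THH(A)\otimes_{\bS[LB\Z]}\bS[LB(p^{-r}\Z)] .
\]
This splits into summands indexed by $g\in p^{-r}\Z/\Z=C_{p^r}$. The summand of $g$ has $\T$-orbits $\THH(A)_{h\T_g}$. Here $\T_g$ is formed for the group $C_{p^r}$, and is embedded in $\T^2$ by $q$ and a character extending $C_{p^r}\subset\T$.

The summands for which $g$ is not a generator form the assembly $\THH(A_{r-1})_{hC_p}$, where $A_0=A$, and Frobenius is null on the quotient by them. Hence
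\[
T^\gen(A_r):=\cof\big(T(A_{r-1})_{hC_p}\to T(A_r)\big)=\bigoplus_{g\text{ generator}}\ \bigoplus_w\ \Sigma(\THH(A)\otimes Y_w)_{h\T_g}.
\]

For $l\geq2$ and $r=l-1$, the algebras $\Z[C_p]$, $\Z$ and $O_1$ give $\Z[C_{p^l}]$, $\Z[C_{p^{l-1}}]$ and $O_l$. We have $Z_m=T^\gen(\Z[C])$. Writing $P'(C_p)$ for the spectrum $P'$ of the quotient $C_p$ of $C$, we also have
\begin{equation}\label{Psplit}
P'=P'(C_p)\oplus\bigoplus_{l=2}^mT^\gen(O_l).
\end{equation}
Therefore $\cof(Z_m\to P')$ has an $\Aut(C)$-equivariant filtration with graded pieces $V_1=T(\bk)$ and, for $2\leq l\leq m$,
\begin{align*}
V_l&=\cof\big(T^\gen(\Z[C_{p^l}])\to T^\gen(\Z[C_{p^{l-1}}])\oplus T^\gen(O_l)\big)\\
&=\bigoplus_{g}\bigoplus_w\Sigma(W\otimes Y_w)_{h\T_g},
\end{align*}
where $g$ runs over the generators of $C_{p^{l-1}}$.

\begin{lemma}\label{V}
We have $\od V_1=0$, and $\ev V_l=0$ for all $l$. For $l\geq2$, the object $\od V_l$ has slope at most $1$, and $U_{l-1}$ acts trivially on it.
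\end{lemma}

\begin{proof}
By B\"okstedt periodicity, $\bk\simeq\F_p\otimes\bS[u]$ as an $E_1$-ring, where $\bS[u]$ is free on a class of degree $2$. So, as in \cite{BM},
\begin{equation}\label{weights}
\THH(\bk)=\bk\oplus\bigoplus_{d\geq1}X_d,\qquad X_d=\bk\otimes\operatorname{Ind}_{C_d}^\T(S^2)^{\otimes d},
\end{equation}
and Frobenius multiplies $d$ by $p$. The summand $X_d$ is $2d$-connective. After tensoring with any $\T$-spectrum, its homotopy orbits, fixed points and Tate spectrum are modules over $\bk^{hC_d}$, where $pd=0$.

Only the $X_d$ with $d\leq n+1$ affect $\pi_nT(\bk)$, by connectivity. The first summand of \eqref{weights} contributes $T(\F_p)$. So Proposition \ref{basic}(a) shows that $V_1$ has negligible homotopy.

Let $l\geq2$. The circle $\T_g$ is a direct factor of $\T^2$. By Lemma \ref{rim}, $W$ restricted to $\T_g$ is therefore again of the form \eqref{weights}. The $X_d$ contribute negligible groups. The remaining summand $(\bk\otimes Y_w)_{h\T_g}$ has even homotopy. In degree $2i$ it is $\Z/p^{k+1}$, with $k=i$ or $i-1$ according as $Y_w=S^0$ or not, and it is generated by the image of $(\Z\otimes Y_w)_{h\T_g}$. This gives the assertions on parity and slope.

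It remains to show that $\od T^\gen(\Z[C_{p^{l-1}}])\to\od V_l$ is onto, since $U_{l-1}$ acts trivially on the source. The multiplication $\THH(\bk)\to\bk$ is equivariant for the second projection $\T^2\to\T$. That projection has degree prime to $p$ on $\T_g$. So we get a map from $\pi_{2i}(W\otimes Y_w)_{h\T_g}$ to $\Z/p^{k+1}$.

The composite $\THH(\Z)\to\THH(\bk)\to\bk$ factors equivariantly through $\Z$. By the proof of Proposition \ref{A}(a), the image of $\pi_{2i}(\THH(\Z)\otimes Y_w)_{h\T_g}$ in $\Z/p^{k+1}$ has bounded index. So its image in $\pi_{2i}(W\otimes Y_w)_{h\T_g}$ contains an element of order $p^{k-O(1)}$. That group is the sum of $\Z/p^{k+1}$ and a negligible group, so the cokernel is negligible.
\end{proof}

By Lemma \ref{V}, $(\od V_l)^{(j)}$ can be nonzero only for the $m-j$ values $l>j$. Proposition \ref{B} now follows from the long exact sequence and Proposition \ref{A}(a). \qed

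\section{Two Tate spectra}\label{s:tate}

Here we prove Proposition \ref{C}.

\subsection{Reduction to $K(1)$-local spectra}
For a $K(1)$-local spectrum $\cE$ and a subgroup $H\subset C$, put $\cE(H)=\LK(\cE\otimes BH_+)$. Define
\begin{align*}
P(\cE)&=\cof\big(\tau_{\geq0}\cE\otimes(BC/BC')\to\cof(\cE(C')\to\cE(C))\big),\\
P'(\cE)&=\cof\big((\tau_{\geq0}\cE(C'))_{hC/C'}\to\cE(C)\big),
\end{align*}
with the evident map $\iota$ between them.

If a spectrum has finitely many nonzero homotopy groups, then its homotopy orbits under a finite group have homotopy of bounded exponent in high degrees. So in $\sA$ the choice of truncation degree is immaterial, and $P$ and $P'$ take fiber sequences to long exact sequences.

Now let $\cE=\LK E$. The components $g\neq1$ of $T(\Z[H])$ are colimits of $\THH(\Z)$-modules, so they are $K(1)$-acyclic. With Proposition \ref{basic} this gives $\LK T(M_H)=\cE(H)$. By part (b) of that proposition, the map $\iota$ of \eqref{square} agrees in $\sA$ with $\iota\colon\pi_*P(\cE)\to\pi_*P'(\cE)$.

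\begin{lemma}\label{odd}
The spectrum $\cE'=\LK(KU\otimes\cE)$ is a completed sum of copies of $\Sigma KU$.
\end{lemma}

\begin{proof}
For a commutative ring $A$ we have $\LK(KU\otimes\K(A))=\LK\K(A[\zeta_{p^\infty}])$, and $\LK\K(A)=\LK\TC(A)$ if $A$ is $p$-henselian \cite{BCM,CMM}. Hence $\cE'=\LK T(O_\infty)$. It suffices to show that $\pi_{2i}(T(O_\infty)/p)=0$ for $i\geq1$. Then $\cE'$ is a $KU$-module with torsion-free homotopy in odd degrees only.

Put $X=\THH(O_\infty)\otimes Y$. The homotopy of $X^{h\T}/p$ is even. It is the $c$-adically completed sum, over $w$, of free modules of rank one over $O_\infty^\flat[u,c]/(uc-\xi)$, where $O_\infty^\flat$ is the tilt \cite[\S6]{BMS}. The canonical map to the homotopy of $X^{t\T}/p$, which is also even, is injective in each weight. So we must show that $\varphi-\mathrm{can}$ is injective in degree $2i$.

Suppose that $(x_w)$ is in the kernel and $x_w\neq0$. Since $\varphi(x_{w/p})=\mathrm{can}(x_w)$, all the $x_{w/p^r}$ are nonzero. For large $r$ the weight is not an integer, so $x_{w/p^r}=a_ru^i$ with $a_r\in O_\infty^\flat$, and $a_{r+1}^p=\xi^ia_r$ up to a unit. The valuations of the $a_r$ are then bounded. But in the completed sum the $a_r$ tend to zero $\xi$-adically, a contradiction.
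\end{proof}

\subsection{The lattices}
We first take $KU$ in place of $\cE$. The norm identifies $KU(H)$ with $KU^{hH}$ \cite{GS}. Let $z$ be a faithful character of $C$.

The cofiber of the transfer $ku^{hC'}\to ku^{hC}$ has homotopy $O_m[\beta,c]/(\beta c-\varpi_m)$, where $c$ is the Euler class of $z$. In nonnegative degrees it agrees with the same cofiber for $KU$. So in positive degrees $P(KU)$ is the cofiber of the norm into this spectrum, and is obtained by inverting $c$. Thus
\[
\pi_{2i}P(KU)=\varpi_m^{-i}O_m\beta^i,\qquad\pi_{2i+1}P(KU)=0 .
\]

Similarly, $P'(KU)$ is $(\tau_{\geq0}KU^{hC'})^{tC/C'}$ in positive degrees. The action of $C/C'$ extends to $\T/C'$, and the homotopy fixed points of that circle have homotopy $\Z_p[[z-1]][\beta,c']/(\beta c'-z^{p^{m-1}}+1)$. Dividing by the $p$-series of $c'$ and inverting $c'$ gives $O_m[c'^{\pm1}]$, with $\beta c'=\varpi_1$. Thus
\[
\pi_{2i}P'(KU)=\varpi_1^{-i}O_m\beta^i,\qquad\pi_{2i+1}P'(KU)=0 .
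\]
The map $\iota$ is the identity on $O_m\beta^i$, so it is the inclusion of these lattices. Note that $v_p(\varpi_1)-v_p(\varpi_m)=\tau$.

By Lemma \ref{odd}, in high degrees $P(\cE')$ and $P'(\cE')$ have torsion-free homotopy in odd degrees only. In degree $2i+1$ the map $\iota$ is injective, and its image lies between $p^{\lfloor\tau i\rfloor+1}$ times and $p^{\lfloor\tau i\rfloor}$ times the target. So $\rho=\iota^{-1}[\tau]$ is an isomorphism in $\sA$. It commutes with $\Aut(C)$ and with the Adams operations $\Z_p^\times$, because $\iota$ does.

Finally, $KU^{h\gamma_0}$ is a Galois extension of the $K(1)$-local sphere with finite group $(\Z/p^2)^\times$. By the transfer, $\od P(\cE)$ and $\ev P(\cE)$ are, in $\sA$, the $(\Z/p^2)^\times$-invariants in the kernel and in the cokernel of $\gamma_0-1$ on $\od P(\cE')$. The same holds for $P'$. So $\rho$ descends to $\cE$. Also $\od P'(\cE)$ is a subobject of a torsion-free object. This proves Proposition \ref{C}. \qed

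\section{Proof of the main results}\label{s:final}

\subsection{The coefficients $Y^0$ and $Y^1$}
Fix $j$, and apply $(-)^{(j)}$ to all homotopy groups. Put
\[
a=\sum_{m-j<l<m}p^{-l},
\]
a sum of $j-1$ terms. Let $a'$ be the same sum with the term $l=1$ omitted, if it occurs. By Proposition \ref{A}(b) and (c), $\ev Z^\circ$ has slope at most $a$, and $\od Z^\circ$ has slope at most $a'$.

By Propositions \ref{B} and \ref{C}, $\ev P=0$, and $\iota$ identifies $\od P$ with $[\tau]\od P'$. Since $\ev Z_m=0$, the fiber sequence $\Phi N\to Q\to P$ gives exact sequences
\begin{equation}\label{les}
0\to\od\Phi N\to\od Q\to\od P\to\ev\Phi N\to\ev Q,\qquad \ev Z^\circ\to\ev Q\to0 .
\end{equation}
The map $\od Z_m\to\od P'$ is injective. So \eqref{square} shows that $\od\Phi N$ lies in the image of $\od Z^\circ$. Hence
\begin{equation}\label{oddbound}
\od\Phi N\ \text{ has slope at most }a'.
\end{equation}

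The image of $\od Q$ in $\od Z_m=H(C)$ contains $[a]H(C)$. By Proposition \ref{B}, its image in $\od P'$ therefore contains $[a+m-j]\od P'$. So the cokernel of $\od Q\to\od P$ has slope at most $\max(0,a+m-j-\tau)$, and
\begin{equation}\label{evenbound}
\ev\Phi N\ \text{ has slope at most }a+\max(0,\ a+m-j-\tau).
\end{equation}

For $j=1$ we can say more. Here $Z^\circ$ contributes nothing, so $(\od\Phi N)^{(1)}=0$ and
\[
(\ev\Phi N)^{(1)}\cong[\tau](\od P')^{(1)}/H(C)^{(1)} .
\]
Consider the projection $C\to C_p$. By Proposition \ref{B} for $C_p$, we have $\od P'(C_p)=H(C_p)$. By \eqref{Psplit}, the map $(\od P')^{(1)}\to H(C_p)$ is onto.

If a generator $g$ of $C$ has image $\bar g$, then $\T_g\to\T_{\bar g}$ is a covering of circles of degree $p^{m-1}$. On the summands of $H(C)$ it induces multiplication by $p^{(m-1)i}$ or $p^{(m-1)(i-1)}$. The group $U_1$ permutes the generators above $\bar g$ simply transitively. So $H(C)^{(1)}$ maps isomorphically onto $[m-1]H(C_p)$.

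The kernel of $(\od P')^{(1)}\to H(C_p)$ thus meets $H(C)^{(1)}$ trivially. It has finite slope by Proposition \ref{B} and is torsion-free by Proposition \ref{C}, so it is zero. We obtain isomorphisms, natural in $Y$ and $\Aut(C)$-equivariant,
\begin{equation}\label{exact}
(\ev\Phi N)^{(1)}\cong[\tau]H(C_p)/[m-1]H(C_p)\cong H(C_p)/[\sigma]H(C_p).
\end{equation}

\subsection{Proof of Theorem \ref{cyclic}}\label{ss:end}
The cofiber sequence \eqref{resolution} gives exact sequences
\[
\pi_{n+1}\Phi N(Y^1)\to\pi_n\Phi N(Y^\nil)\to\pi_n\Phi N(Y^0).
\]
One of the outer terms is in even degree and the other in odd degree. By \eqref{oddbound} and \eqref{evenbound}, the part $(-)^{(j)}$ of the middle term has slope at most
\[
\max(a+a',\ 2a+a'+m-j-\tau).
\]
This is at most $\sigma=m-1-\tau$ provided that
\[
a+a'+\tau\leq m-1\qquad\text{and}\qquad 2a+a'\leq j-1 .
\]
In each left side, an index $l\geq2$ contributes at most $3p^{-l}\leq1$, and the index $l=1$ contributes at most $2/p\leq1$. There are $m-1$ indices in the first case and $j-1$ in the second. This proves (a).

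For $j=1$ the odd groups for $Y^0$ and $Y^1$ vanish. So the even and odd groups for $Y^\nil$ are the kernel and the cokernel of the map induced by $Y^0\to Y^1$ on \eqref{exact}. In a weight $w\notin\Z$ this map is an isomorphism. In a weight $w\in\Z$ it is the cap product with the Euler class of $\lambda^w$ on $B\T_{\bar g}$, which is multiplication by $\pm pw$ on $\Z/p^{\lfloor\sigma i\rfloor}$. This proves (b). \qed

\subsection{Virtually cyclic groups}
It remains to prove Corollary \ref{vc}. The group $\Gamma$ is either $G\rtimes_\alpha\Z$ or an amalgam $G_0*_GG_1$ in which $G$ has index $2$ in both factors. As explained in \cite{CPT}, Waldhausen's decompositions and \cite{DKR} express $\K_n(\Z[\Gamma])$ as the sum of a finitely generated group and one or two Farrell Nil groups of $G$. Each of these Nil groups is an infinite direct sum of copies of a finite group, and is killed by a power of $|G|$. So $e_n$ is the least common multiple of their exponents, and Theorem \ref{main} applies at each prime dividing $|G|$. \qed

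\end{document}
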